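\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{A note on Ruzsa's conjecture over $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let $d_n$ be the degree of the product of all monic irreducible polynomials of degree at most $n$ in $\F_q[t]$. We prove that a map $f\colon \F_q[t]\to\F_q[t]$ which preserves congruences modulo irreducible polynomials, and satisfies $\deg f(x)<d_{\deg x}$ for all but finitely many $x$, is a polynomial map. The strict inequality cannot be relaxed. This establishes the analogue of Ruzsa's conjecture over $\F_q[t]$ and answers a question of Bell and Nguyen (2021). The proof eliminates the terms of the Carlitz expansion of $f$ in decreasing order of the digit sums of their indices.
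\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $A:=\F_q[t]$ and $K:=\F_q(t)$. By a \emph{prime} we mean a monic irreducible element of $A$. A map $f\colon A\to A$ is a \emph{polynomial map} if it is given by an element of $K[X]$. For an integer $n\geqslant 0$, put
\[ d_n:=\sum_{\substack{P\text{ prime}\\ \deg P\leqslant n}}\deg P. \]
Our main result determines how slowly a map can grow if it preserves congruences modulo primes without being a polynomial map.

\begin{theorem}\label{main_thm}
Let $f\colon A\to A$ be a map such that
\begin{equation}\label{cong_prime}
f(x+Py)\equiv f(x)\pmod P\quad\text{for all $x,y\in A$ and all primes $P$.}
\end{equation}
If
\begin{equation}\label{growth_prime}
\deg f(x)<d_{\deg x}\quad\text{for all but finitely many non-zero $x\in A$,}
\end{equation}
then $f$ is a polynomial map. If $<$ is replaced by $\leqslant$ in \eqref{growth_prime}, then the conclusion fails for uncountably many $f$.
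\end{theorem}

There is an equally precise statement for maps that preserve congruences to all moduli.

\begin{theorem}\label{second_thm}
Let $f\colon A\to A$ be a map such that $x-y$ divides $f(x)-f(y)$ for all $x,y\in A$. If
\begin{equation}\label{growth_all}
\deg f(x)<q+q^2+\cdots+q^{\deg x}\quad\text{for all but finitely many non-zero $x\in A$,}
\end{equation}
then $f$ is a polynomial map. If $<$ is replaced by $\leqslant$ in \eqref{growth_all}, then the conclusion fails for uncountably many $f$.
\end{theorem}

These questions originate in a problem about integers. In 1971, Ruzsa \cite{Ruz1971} conjectured that an integer sequence $(u_n)$ is polynomial if $u_{n+m}\equiv u_n\pmod m$ for all $n,m$ and $u_n=O(c^n)$ for some $c<e$. In a stronger form of the conjecture, only prime moduli $m$ are used. The constant $e$ comes from the prime number theorem: the earlier terms determine $u_n$ modulo the product of the primes up to $n$, which is $e^{n+o(n)}$. Hall \cite{Hal1971} and Ruzsa \cite{Ruz1971} settled the range $c<e-1$. Perelli and Zannier \cite{PZ1984} proved that for $c<e$ the sequence satisfies a linear recurrence with polynomial coefficients, and Zannier \cite{Zan1996} obtained the conjecture for $c<e^{0.75}$ by means of the theory of $G$-functions. See also Delaygue and Rivoal \cite{DR2022}.

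The problem over $\F_q[t]$ was taken up by Bell and Nguyen \cite{BN2021}. They proved that a map satisfying \eqref{cong_prime} is a polynomial map provided that
\[ \deg f(x)<\frac{q^{n}}{27qn}\quad\text{whenever $n=\deg x$ is sufficiently large.} \]
Since $d_n\sim q^{n+1}/(q-1)$, this bound is smaller than $d_n$ by a factor of order $n$. They asked whether it can be replaced by $(1-\varepsilon)d_n$ for every fixed $\varepsilon>0$, which is the counterpart of Ruzsa's condition $c<e$. Theorem \ref{main_thm} gives an affirmative answer for every $q$, and shows that no $\varepsilon$ is needed.

As in the work of Hall and Ruzsa, we expand $f$ in an interpolation series whose coefficients are divisible by a large product of primes, and we show that almost all of them are too small to be non-zero. The series is that of Carlitz \cite{Car1940}. A direct estimate of its coefficients is too weak for our purpose. Instead, we compare it with the expansion of $f(x)$ as a polynomial in the coefficients of $x$. The comparison shows first that the indices occurring in the Carlitz series have bounded digit sum in base $q$, and then that only finitely many of them have the largest digit sum. The argument depends on positive characteristic, and gives nothing for integer sequences.

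\bigskip

The two expansions are introduced in \S\ref{sec_2}. We translate the congruences into divisibility conditions in \S\ref{sec_3}, and collect the necessary bounds in \S\ref{sec_4}. In \S\ref{sec_5} we carry out the elimination and obtain a theorem for a general family of moduli. Theorems \ref{main_thm} and \ref{second_thm} are deduced from it in \S\ref{sec_6}.

\section{Digit monomials and Carlitz polynomials}\label{sec_2}

\subsection{Parameters}

For each prime $P$, fix an exponent $e_P\in\{0,1,2,\ldots\}\cup\{\infty\}$. In \S\ref{sec_6} these exponents will be all equal to $1$, or all equal to $\infty$.

\begin{definition}
Let $\mathcal{C}$ be the set of maps $f\colon A\to A$ such that
\[ x\equiv y \pmod{P^r}\quad\Longrightarrow\quad f(x)\equiv f(y)\pmod{P^r} \]
for every prime $P$ and every integer $r$ with $1\leqslant r\leqslant e_P$. For $n\geqslant 0$, put
\begin{equation}\label{def_M}
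M_n:=\prod_{P\text{ prime}}P^{\min\{e_P,\,\lfloor n/\deg P\rfloor\}},\qquad \mu_n:=\deg M_n.
\end{equation}
We call a map $f\colon A\to A$ \emph{small} if $\deg f(x)<\mu_{\deg x}$ for all but finitely many non-zero $x\in A$.
\end{definition}

The sequence $(\mu_n)$ is non-decreasing. Until the end of \S\ref{sec_5}, the exponents are assumed to satisfy
\begin{equation}\label{cond_mu}
\mu_n=(1+o(1))\,\frac{q^{n+1}}{q-1},\quad\text{as } n\to+\infty.
\end{equation}

We set $\deg 0=-\infty$ and $A_n:=\{x\in A\mid \deg x<n\}$. The \emph{digits} $x_k\in\F_q$ of an element $x\in A$, and the digits $i_k\in\{0,1,\ldots,q-1\}$ of an integer $i\geqslant 0$, are defined by
\[ x=\sum_{k\geqslant 0}x_kt^k,\qquad i=\sum_{k\geqslant 0}i_kq^k. \]
We write $s(i):=\sum_k i_k$ for the digit sum of $i$, and $\lambda(i)$ for the largest $k$ such that $i_k\neq 0$, with $\lambda(0):=0$.

\subsection{Digit monomials}

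For an integer $i\geqslant 0$, define the map $m_i\colon A\to\F_q$ by
\[ m_i(x):=\prod_{k\geqslant 0}x_k^{i_k}\qquad(\text{with } 0^0=1). \]
If $i\geqslant q^n$, then $m_i$ vanishes on $A_n$. Every function $\F_q^n\to\F_q$ is represented by a unique polynomial of degree at most $q-1$ in each variable, so the $m_i$ with $i<q^n$ form a basis of the space of functions $A_n\to\F_q$. Hence every map $f\colon A\to A$ has a unique \emph{digit expansion}
\begin{equation}\label{digit_exp}
f=\sum_{i\geqslant 0}b_im_i,\qquad b_i\in A,
\end{equation}
the sum being finite at each point. For $i<q^n$, the coefficient $b_i$ is an $\F_q$-linear combination of the values of $f$ on $A_n$. In particular,
\begin{equation}\label{bound_b}
\deg b_i\leqslant \max_{\deg x\leqslant\lambda(i)}\deg f(x).
\end{equation}

\subsection{Carlitz polynomials}

Put $\theta_k:=t^{q^k}$ for $k\geqslant 0$. For $x\in A$, substituting $\theta_k$ for $t$ gives $x(\theta_k)=x^{q^k}$. For integers $0\leqslant u\leqslant v$, consider the divided difference
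\begin{equation}\label{div_diff}
x[\theta_u,\ldots,\theta_v]:=\sum_{l=u}^{v}\frac{x^{q^l}}{\prod_{u\leqslant h\leqslant v,\ h\neq l}(\theta_l-\theta_h)}.
\end{equation}
We need two classical properties of divided differences. First, for $x=t^l$ the expression \eqref{div_diff}, with $l$ now a fixed exponent, is the complete homogeneous symmetric polynomial of degree $l-(v-u)$ in $\theta_u,\ldots,\theta_v$, and is zero if $l<v-u$. By linearity, \eqref{div_diff} belongs to $A$ for every $x\in A$. Secondly, we have the Leibniz formula
\begin{equation}\label{Leibniz}
(xy)[\theta_u,\ldots,\theta_v]=\sum_{w=u}^{v}x[\theta_u,\ldots,\theta_w]\cdot y[\theta_w,\ldots,\theta_v].
\end{equation}

\begin{definition}
For integers $k,j\geqslant 0$, put
\[ E_k(x):=x[\theta_0,\ldots,\theta_k],\qquad G_j(x):=\prod_{k\geqslant 0}E_k(x)^{j_k}. \]
We denote by $g_{i,j}\in A$ the coefficient of $m_i$ in the digit expansion of $G_j$.
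\end{definition}

By \eqref{div_diff}, all the $E_k$ and $G_j$ are polynomial maps. They are the polynomials of Carlitz \cite{Car1940}; see also Conrad \cite{Con2000}. The first property above gives
\begin{equation}\label{E_digits}
E_k(x)=\sum_{l\geqslant k}E_k(t^l)\,x_l,\qquad E_k(t^k)=1,\qquad \deg E_k(t^l)\leqslant (l-k)q^k\quad(l\geqslant k).
\end{equation}
It follows that $G_j$ vanishes on $A_n$ if $j\geqslant q^n$.

\begin{lemma}\label{lem_g}
Let $i,j\geqslant 0$ and $\sigma:=s(j)$. Write $j=q^{k_1}+\cdots+q^{k_\sigma}$, where each $k$ is listed $j_k$ times. If $s(i)>\sigma$, then $g_{i,j}=0$. If $s(i)=\sigma$, then
\begin{equation}\label{formula_g}
g_{i,j}=\sum_{(l_1,\ldots,l_\sigma)}\ \prod_{r=1}^{\sigma}E_{k_r}(t^{l_r}),
\end{equation}
where the sum is over the tuples such that $l_r\geqslant k_r$ for all $r$ and each $l$ occurs exactly $i_l$ times. In particular, $g_{j,j}=1$, and $g_{i,j}=0$ if $s(i)=s(j)$ and $i<j$.
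\end{lemma}

\begin{proof}
By \eqref{E_digits}, we have
\[ G_j(x)=\sum_{l_1\geqslant k_1}\cdots\sum_{l_\sigma\geqslant k_\sigma}\left(\prod_{r=1}^{\sigma}E_{k_r}(t^{l_r})\right)x_{l_1}\cdots x_{l_\sigma}. \]
If no index occurs more than $q-1$ times among $l_1,\ldots,l_\sigma$, then $x_{l_1}\cdots x_{l_\sigma}=m_h(x)$ with $h=q^{l_1}+\cdots+q^{l_\sigma}$ and $s(h)=\sigma$. Otherwise, the relations $x_l^q=x_l$ reduce this product to some $m_h(x)$ with $s(h)<\sigma$. This proves the first assertion and \eqref{formula_g}.

Every tuple in \eqref{formula_g} satisfies $i=\sum_r q^{l_r}\geqslant\sum_r q^{k_r}=j$. Equality holds only for the tuple $(k_1,\ldots,k_\sigma)$, which contributes $1$.
\end{proof}

\subsection{Carlitz expansions}

Order the indices $0,1,\ldots,q^n-1$ by increasing digit sum, and order those with the same digit sum by decreasing size. By Lemma \ref{lem_g}, the matrix $(g_{i,j})_{i,j<q^n}$ is then triangular with diagonal entries $1$. Thus the $G_j$ with $j<q^n$ form a basis of the $A$-module of maps $A_n\to A$. As the other $G_j$ vanish on $A_n$, we obtain the following form of Carlitz's interpolation theorem.

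\begin{lemma}\label{lem_expansion}
Every map $f\colon A\to A$ has a unique \emph{Carlitz expansion}
\begin{equation}\label{Carlitz_exp}
f=\sum_{j\geqslant 0}a_jG_j,\qquad a_j\in A.
\end{equation}
For every $n\geqslant 0$, it has the following properties.
\begin{enumerate}
\item[\textup{(1)}] The coefficients $a_j$ with $j<q^n$ depend only on the restriction of $f$ to $A_n$, and $f=\sum_{j<q^n}a_jG_j$ on $A_n$.
\item[\textup{(2)}] An element of $A$ divides all the values of $f$ on $A_n$ if and only if it divides all the $a_j$ with $j<q^n$.
\item[\textup{(3)}] The coefficients of \eqref{digit_exp} and \eqref{Carlitz_exp} are related by
\begin{equation}\label{b_from_a}
b_i=\sum_{j<q^n}g_{i,j}a_j\qquad(i<q^n).
\end{equation}
\end{enumerate}
\end{lemma}

From now on, $a_j$ and $b_i$ always denote the coefficients in \eqref{Carlitz_exp} and \eqref{digit_exp} of the map $f$ under discussion.

\section{Arithmetic properties}\label{sec_3}

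Let $\ord_P$ denote the valuation at a prime $P$. In this section we describe $\mathcal{C}$ in terms of Carlitz expansions. Descriptions of this kind go back to Hall \cite{Hal1971} for integer sequences and to Wagner \cite{Wag1974} for $\F_q$-linear maps on $A$. We include proofs of the statements that we need.

\begin{lemma}\label{lem_Lipschitz}
Let $P$ be a prime of degree $d$. For all $j\geqslant 0$ and all $x,y\in A$, we have
\[ \ord_P\big(G_j(x)-G_j(y)\big)\geqslant \ord_P(x-y)-\left\lfloor\frac{\lambda(j)}{d}\right\rfloor. \]
\end{lemma}

\begin{proof}
We may suppose that $x\neq y$. Write $x-y=P^rz$ with $r=\ord_P(x-y)$ and $z\in A$. For $k\geqslant 0$, repeated use of \eqref{Leibniz} gives
\begin{equation}\label{E_Leibniz}
E_k(x)-E_k(y)=E_k(P^rz)=\sum_{0=w_0\leqslant w_1\leqslant\cdots\leqslant w_r\leqslant k}z[\theta_{w_r},\ldots,\theta_k]\prod_{\nu=1}^{r}P[\theta_{w_{\nu-1}},\ldots,\theta_{w_\nu}],
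\end{equation}
and all the factors on the right belong to $A$.

For $l>h$ we have $\theta_l-\theta_h=(t^{q^{l-h}}-t)^{q^h}$, which is divisible by $P$ only if $d$ divides $l-h$. So if $v-u<d$, then the denominators in \eqref{div_diff} are coprime to $P$, and $P[\theta_u,\ldots,\theta_v]$ is a multiple of $P$. In each term of \eqref{E_Leibniz}, at most $\lfloor k/d\rfloor$ of the differences $w_\nu-w_{\nu-1}$ are $\geqslant d$. Therefore,
\[ \ord_P\big(E_k(x)-E_k(y)\big)\geqslant r-\lfloor k/d\rfloor. \]
The lemma follows, because $G_j$ is a product of $A$-valued maps $E_k$ with $k\leqslant\lambda(j)$.
\end{proof}

\begin{lemma}\label{lem_divisibility}
A map $f\colon A\to A$ belongs to $\mathcal{C}$ if and only if $M_{\lambda(j)}$ divides $a_j$ for every $j\geqslant 0$.
\end{lemma}

\begin{proof}
Fix a prime $P$ of degree $d$, and an integer $r$ with $0\leqslant r\leqslant e_P$. By Lemma \ref{lem_Lipschitz}, the map $a_jG_j$ preserves congruences modulo $P^r$ as soon as
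\begin{equation}\label{ord_a}
\ord_P(a_j)\geqslant\min\{r,\lfloor\lambda(j)/d\rfloor\}.
\end{equation}
In view of \eqref{def_M}, the divisibility condition is therefore sufficient.

Conversely, let $f\in\mathcal{C}$. We prove \eqref{ord_a} for all $j$ by induction on $r$, the case $r=0$ being trivial. Let $1\leqslant r\leqslant e_P$. If $j<q^{rd}$, then $\lfloor\lambda(j)/d\rfloor\leqslant r-1$, and \eqref{ord_a} follows from the induction hypothesis. Hence the map
\[ g:=\sum_{j<q^{rd}}a_jG_j \]
preserves congruences modulo $P^r$. So does $f$. The two maps agree on $A_{rd}$, which is a complete system of residues modulo $P^r$. Thus all the values of $f-g$ are divisible by $P^r$. By Lemma \ref{lem_expansion}(2), $P^r$ divides $a_j$ for all $j\geqslant q^{rd}$, and the induction is complete.
\end{proof}

\section{Degree estimates}\label{sec_4}

We estimate the coefficients $g_{i,j}$ only when $i$ and $j$ have the same digit sum.

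\begin{lemma}\label{est_g}
If $s(i)=s(j)$, then
\[ \deg g_{i,j}\leqslant\frac{i-j}{q-1}. \]
\end{lemma}

\begin{proof}
For $l\geqslant k$, it follows from \eqref{E_digits} that
\[ \deg E_k(t^l)\leqslant (l-k)q^k\leqslant \sum_{h=k}^{l-1}q^h=\frac{q^l-q^k}{q-1}. \]
Apply this to each factor in \eqref{formula_g}, and recall that $\sum_rq^{l_r}=i$ and $\sum_rq^{k_r}=j$.
\end{proof}

For $i=q^{n+1}-1$, the quantity $i/(q-1)$ is asymptotically equal to $\mu_n$. For indices with a fixed digit sum, it is substantially smaller.

\begin{lemma}\label{est_gap}
Fix an integer $\sigma\geqslant 1$. As $i\to+\infty$ through the integers with $s(i)=\sigma$, we have
\[ \mu_{\lambda(i)}-\frac{i}{q-1}\to+\infty. \]
\end{lemma}

\begin{proof}
Let $n:=\lambda(i)\geqslant\sigma$. At least one of the $\sigma+1$ digits $i_{n-\sigma},\ldots,i_n$ is zero, so $i<q^{n+1}-(q-1)q^{n-\sigma}$. By \eqref{cond_mu}, we get
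\[ \mu_n-\frac{i}{q-1}>q^{n-\sigma}+\mu_n-\frac{q^{n+1}}{q-1}=\big(q^{-\sigma}+o(1)\big)q^n. \qedhere \]
\end{proof}

The growth condition enters through the next lemma.

\begin{lemma}\label{est_a_b}
Let $f\in\mathcal{C}$ be small. Then there is an integer $I\geqslant 1$ such that
\begin{equation}\label{b<a}
\deg b_i<\mu_{\lambda(i)}\leqslant\deg a_i\quad\text{whenever $i\geqslant I$ and $a_i\neq 0$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is small, and $(\mu_n)$ is non-decreasing and unbounded, we have
\[ \max_{\deg x\leqslant n}\deg f(x)<\mu_n \]
for all large $n$. The first inequality now follows from \eqref{bound_b}. The second holds because $a_i$ is a non-zero multiple of $M_{\lambda(i)}$, by Lemma \ref{lem_divisibility}.
\end{proof}

\section{Elimination by digit sums}\label{sec_5}

By \eqref{b<a}, a non-zero coefficient $a_i$ with $i\geqslant I$ has to be partly cancelled by the other terms of \eqref{b_from_a}. We use this observation twice.

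\begin{lemma}\label{eli_1}
Let $f\in\mathcal{C}$ be small. Then the digit sums of the indices $j$ with $a_j\neq 0$ are bounded.
\end{lemma}

\begin{proof}
Take $I$ as in Lemma \ref{est_a_b}, and let $n$ be any integer for which the set
\[ J_n:=\{j<q^n\mid a_j\neq 0\} \]
is not empty. Among the elements of $J_n$ with the largest digit sum, let $i$ be the smallest. Every other $j\in J_n$ satisfies either $s(j)<s(i)$, or $s(j)=s(i)$ and $j>i$. In both cases $g_{i,j}=0$ by Lemma \ref{lem_g}. Hence \eqref{b_from_a} reduces to $b_i=a_i$, and \eqref{b<a} forces $i<I$. Consequently, $s(j)\leqslant s(i)\leqslant i<I$ for all $j\in J_n$, and this bound is independent of $n$.
\end{proof}

\begin{lemma}\label{eli_2}
Let $f\in\mathcal{C}$ be small, and let $\sigma\geqslant 1$. Suppose that $a_j=0$ whenever $s(j)>\sigma$. Then there are only finitely many $i$ such that $s(i)=\sigma$ and $a_i\neq 0$.
\end{lemma}

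\begin{proof}
Take $I$ as in Lemma \ref{est_a_b}, and choose a constant $C$ such that $\deg a_i\leqslant C$ for all $i<I$. We claim that
\begin{equation}\label{claim}
\deg a_i\leqslant C+\frac{i}{q-1}\quad\text{for all $i$ with $s(i)=\sigma$.}
\end{equation}
We argue by induction on $i$. There is nothing to prove if $i<I$ or $a_i=0$, so let $i\geqslant I$ and $a_i\neq 0$. In \eqref{b_from_a}, the terms with $s(j)>\sigma$ vanish by hypothesis. By Lemma \ref{lem_g}, what remains is
\[ b_i-a_i=\sum_{\substack{j<i\\ s(j)=\sigma}}g_{i,j}a_j. \]
The left-hand side has degree $\deg a_i$ by \eqref{b<a}. By Lemma \ref{est_g} and the induction hypothesis, each term on the right-hand side has degree at most
\[ \frac{i-j}{q-1}+C+\frac{j}{q-1}=C+\frac{i}{q-1}. \]
This proves \eqref{claim}.

Combining \eqref{claim} with \eqref{b<a}, we find that
\[ \mu_{\lambda(i)}-\frac{i}{q-1}\leqslant C \]
for every $i\geqslant I$ with $s(i)=\sigma$ and $a_i\neq 0$. By Lemma \ref{est_gap}, there are only finitely many such $i$.
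\end{proof}

\bigskip

We can now treat any family of exponents subject to \eqref{cond_mu}.

\begin{theorem}\label{general_thm}
Suppose that \eqref{cond_mu} holds.
\begin{enumerate}
\item[\textup{(1)}] A map $f\in\mathcal{C}$ is small if and only if it is a polynomial map.
\item[\textup{(2)}] There are uncountably many non-polynomial maps $f\in\mathcal{C}$ such that $\deg f(x)\leqslant\mu_{\deg x}$ for all non-zero $x\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For a polynomial map $g$ there is a constant $c$ such that $\deg g(x)\leqslant c(1+\deg x)$ for all $x\neq 0$. So polynomial maps are small, by \eqref{cond_mu}. Note also that the difference of two small maps is small.

Now let $f\in\mathcal{C}$ be small. By Lemma \ref{eli_1}, there is an integer $\sigma\geqslant 0$ such that $a_j=0$ whenever $s(j)>\sigma$. We show that $f$ is a polynomial map by induction on $\sigma$. If $\sigma=0$, then $f$ is constant. If $\sigma\geqslant 1$, then Lemma \ref{eli_2} shows that the sum
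\[ g:=\sum_{s(j)=\sigma}a_jG_j \]
has finitely many non-zero terms, and hence is a polynomial map. The difference
\[ f-g=\sum_{s(j)\leqslant\sigma-1}a_jG_j \]
is small, and it belongs to $\mathcal{C}$ by Lemma \ref{lem_divisibility}. By the induction hypothesis it is a polynomial map, and so is $f$.

(2) We use a recursive construction of the same kind as the examples in \cite{Hal1971,BN2021}. Choose an arbitrary element $c_x\in\F_q$ for each non-zero $x\in A$, and put $f(0):=0$. Let $n\geqslant 0$, and suppose that $f$ has been defined on $A_n$. By Lemma \ref{lem_expansion}(1), this determines the polynomial map $f_n:=\sum_{j<q^n}a_jG_j$. For each $x$ of degree $n$, put
\begin{equation}\label{extension}
f(x):=\big(\text{the remainder of $f_n(x)$ on division by $M_n$}\big)+c_xM_n.
\end{equation}
Then $\deg f(x)\leqslant\mu_n$. All the values of $f-f_n$ on $A_{n+1}$ are divisible by $M_n$, so Lemma \ref{lem_expansion}(2) shows that $M_n$ divides $a_j$ for $q^n\leqslant j<q^{n+1}$. The resulting map $f\colon A\to A$ therefore belongs to $\mathcal{C}$, by Lemma \ref{lem_divisibility}.

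Since $M_n$ is monic, $c_x$ is the coefficient of $t^{\mu_{\deg x}}$ in $f(x)$. Thus different families $(c_x)$ give different maps. There are uncountably many such families, whereas $K[X]$ is countable.
\end{proof}

\section{Proofs of the main theorems}\label{sec_6}

It remains to compute $\mu_n$ for two choices of the exponents. Let $N_h$ be the number of primes of degree $h$. Since $t^{q^h}-t$ is the product of the primes whose degree divides $h$, we have
\begin{equation}\label{Gauss}
\sum_{d\mid h}dN_d=q^h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Take $e_P=1$ for every prime $P$. Then $\mathcal{C}$ is the set of maps satisfying \eqref{cong_prime}, and $\mu_n=d_n=\sum_{h=1}^{n}hN_h$. By \eqref{Gauss},
\[ 0\leqslant q^h-hN_h\leqslant\sum_{1\leqslant d\leqslant h/2}q^d\leqslant 2q^{h/2}. \]
Summing over $h\leqslant n$, we obtain
\[ d_n=\frac{q^{n+1}}{q-1}+O\big(q^{n/2}\big). \]
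So \eqref{cond_mu} holds, and both assertions follow from Theorem \ref{general_thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second_thm}]
Take $e_P=\infty$ for every prime $P$. Then $\mathcal{C}$ is the set of maps $f$ such that $x-y$ divides $f(x)-f(y)$ for all $x,y\in A$. By \eqref{def_M} and \eqref{Gauss},
\[ \mu_n=\sum_{d=1}^{n}dN_d\left\lfloor\frac nd\right\rfloor=\sum_{h=1}^{n}\sum_{d\mid h}dN_d=q+q^2+\cdots+q^n. \]
Again \eqref{cond_mu} holds, and Theorem \ref{general_thm} applies.
\end{proof}

\begin{remark}
Condition \eqref{cond_mu} allows some primes to be omitted. Suppose that \eqref{cong_prime} is required only outside a set of primes which has $o(q^n/n)$ elements of degree $n$, as $n\to+\infty$. Take $e_P=0$ on this set and $e_P=1$ elsewhere. Then $\mu_n\sim d_n$, so $f$ is still a polynomial map if $\deg f(x)\leqslant(1-\varepsilon)d_{\deg x}$ for some $\varepsilon>0$ and all but finitely many non-zero $x$.
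\end{remark}

\begin{remark}
Start from the restriction to some $A_m$ of an arbitrary map in $\mathcal{C}$, and extend it to $A$ by \eqref{extension} with all $c_x=0$. At each step this chooses the value of least degree that the congruences allow. Theorem \ref{general_thm} shows that the outcome is always a polynomial map, however large the initial values are.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN2021} J. P. Bell and K. D. Nguyen, \textit{An analogue of Ruzsa's conjecture for polynomials over finite fields}, J. Combin. Theory Ser. A 178 (2021), 105337.

\bibitem{Car1940} L. Carlitz, \textit{A set of polynomials}, Duke Math. J. 6 (1940), 486--504.

\bibitem{Con2000} K. Conrad, \textit{The digit principle}, J. Number Theory 84 (2000), 230--257.

\bibitem{DR2022} \'E. Delaygue and T. Rivoal, \textit{On primary pseudo-polynomials (around Ruzsa's conjecture)}, Int. J. Number Theory 18 (2022), 1613--1636.

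\bibitem{Hal1971} R. R. Hall, \textit{On pseudo-polynomials}, Mathematika 18 (1971), 71--77.

\bibitem{PZ1984} A. Perelli and U. Zannier, \textit{On recurrent mod $p$ sequences}, J. Reine Angew. Math. 348 (1984), 135--146.

\bibitem{Ruz1971} I. Z. Ruzsa, \textit{On congruence-preserving functions} (in Hungarian), Mat. Lapok 22 (1971), 125--134.

\bibitem{Wag1974} C. G. Wagner, \textit{Linear pseudo-polynomials over $\mathrm{GF}[q,x]$}, Arch. Math. (Basel) 25 (1974), 385--390.

\bibitem{Zan1996} U. Zannier, \textit{On periodic mod $p$ sequences and $G$-functions (on a conjecture of Ruzsa)}, Manuscripta Math. 90 (1996), 391--402.

\end{thebibliography}
\end{document}
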